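\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\HH{\mathbb H}
\def\pt{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Brunn--Minkowski inequalities in hyperbolic space]{Brunn--Minkowski inequalities for horospherically convex bodies in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Xu introduced the hyperbolic $p$-sum $a\cdot K+_pb\cdot L$, $1/2\leq p\leq 2$, of horospherically convex bodies in $\HH^{n+1}$, and conjectured a Brunn--Minkowski inequality for it. In this paper, we prove the inequality
\begin{equation*}
e^{p\,r(K+_pL)}\geq e^{p\,r(K)}+e^{p\,r(L)}
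\end{equation*}
in every dimension, where $r$ is the radius of the geodesic ball with the same volume, or with the same modified quermassintegral of any given order. More generally, we prove the conjecture whenever the predicted radius of the sum is at least that of each summand. By means of fully nonlinear contracting flows, we remove this condition for the $(n-1)$st modified quermassintegral and for the volume in $\HH^3$. This settles the conjecture completely in $\HH^2$ and $\HH^3$. As an application, we obtain a uniqueness theorem for the horospherical Christoffel--Minkowski problem with arbitrary data.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\HH^{n+1}$, $n\geq1$, be the hyperboloid in the Minkowski space $\R^{n+1,1}$. Throughout the paper, a \emph{body} is a smooth compact domain $K\subset\HH^{n+1}$ which is uniformly horospherically convex, that is, all principal curvatures of $\pt K$ are larger than $1$. A body is the intersection of the horoballs containing it, and it is determined by the function
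\begin{equation*}
\varphi_K(z)=\max_{X\in K}\bigl(-\langle X,(z,1)\rangle\bigr),\qquad z\in\SS^n.
\end{equation*}
We call $u_K=\log\varphi_K$ the horospherical support function of $K$. For $1/2\leq p\leq2$ and $a,b\geq0$ with $a+b\geq1$, Li and Xu \cite{LX} defined the hyperbolic $p$-sum of two bodies as the body $a\cdot K+_pb\cdot L$ with
\begin{equation*}
\varphi^p_{a\cdot K+_pb\cdot L}=a\varphi_K^p+b\varphi_L^p.
\end{equation*}
This operation commutes with isometries. We write $K+_pL$ when $a=b=1$.

The functionals adapted to this sum are the modified quermassintegrals $\widetilde W_k$ of Andrews, Chen and Wei \cite{ACW}; see \S\ref{sec:2-2}. We index them as $V_j=\widetilde W_{n-j}$, $j=0,\dots,n$, so that $V_n$ is the volume. Let $r_j(K)$ be the radius of a geodesic ball $B$ with $V_j(B)=V_j(K)$. Li and Xu \cite{LX} conjectured that
\begin{equation}\label{BM}
e^{p\,r_j(a\cdot K+_pb\cdot L)}~\geq~ a\,e^{p\,r_j(K)}+b\,e^{p\,r_j(L)}
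\end{equation}
for all bodies $K,L$, all $j$, and all $p,a,b$ as above. They proved this for $j=0$, where it is Minkowski's integral inequality with a negative exponent. They also treated special configurations involving geodesic balls or parallel bodies. To our knowledge, \eqref{BM} has remained open for general bodies when $n\geq2$ and $j\geq1$, even for the volume and $a=b=p=1$.

The inequalities $r_n\leq\dots\leq r_0$ for a single body were proved by curvature flows in \cite{ACW,HLW}; see \cite{Zhang} for nonsmooth bodies. Brunn--Minkowski inequalities of a different kind are known for geodesic midpoints, where a distortion factor appears \cite{CMS}, and for horocyclic midpoints in the hyperbolic plane \cite{AK}.

Our first result holds in all dimensions and for all orders.

\begin{thm}\label{thm1}
Let $1\leq j\leq n$, $1/2\leq p\leq2$ and $a,b>0$. Let $K,L\subset\HH^{n+1}$ be bodies such that
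\begin{equation}\label{range}
a\,e^{p\,r_j(K)}+b\,e^{p\,r_j(L)}~\geq~\max\bigl\{e^{p\,r_j(K)},e^{p\,r_j(L)}\bigr\}.
\end{equation}
Then \eqref{BM} holds. Equality holds if and only if $K$ and $L$ are concentric geodesic balls, or $K=L$ and $a+b=1$. In particular, any two bodies satisfy
\begin{equation*}
e^{p\,r_j(K+_pL)}~\geq~ e^{p\,r_j(K)}+e^{p\,r_j(L)}.
\end{equation*}
\end{thm}

Condition \eqref{range} holds whenever $a,b\geq1$, and whenever $r_j(K)=r_j(L)$ and $a+b\geq1$. In the Euclidean space either case implies the general inequality by scaling. No such reduction is available in $\HH^{n+1}$. Our second result removes \eqref{range} in two cases.

\begin{thm}\label{thm2}
Assume that $j=1$ and $n\geq1$, or that $j=n=2$. Then \eqref{BM} holds for all bodies, all $1/2\leq p\leq2$ and all $a,b>0$ with $a+b\geq1$, with the same equality cases as in Theorem \ref{thm1}. Consequently, the conjecture of Li and Xu is true in $\HH^2$ and $\HH^3$.
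\end{thm}

We do not settle the conjecture in full: it remains open when $n\geq3$, $j\geq2$ and \eqref{range} fails.

The proof of Theorem \ref{thm2} uses curvature flows, as Wei and Xiong \cite{WX} did for the anisotropic Alexandrov--Fenchel inequalities. They parametrize a convex hypersurface by its Gauss map, move it with a speed built from $1/\Phi$, where $\Phi$ is a concave function of the principal radii, and obtain the inequality from a ratio which improves along the flow. Here the quantity that we follow is the best constant in a Poincar\'e inequality, which expresses the second variation of $V_j$.

There are two steps. First, we differentiate the second variation along a family of bodies. At an extremal function, the concavity of $E_j^{1/j}$ gives a pointwise estimate for this derivative. For a suitable exponent the estimate has a sign along every increasing family, and this yields Theorem \ref{thm1}. Second, we contract the body to a point by a flow with speed $\lambda+\beta/\Phi$. Along this flow the best constant satisfies a Riccati inequality, which we compare with the equation satisfied on geodesic balls. This yields Theorem \ref{thm2}.

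Several ingredients have Euclidean antecedents. The passage between Brunn--Minkowski and Poincar\'e inequalities appears in \cite{Col,KM}. The first step is close in spirit to the continuity arguments of Hilbert and Alexandrov (see \cite{Sch}) and to the Bochner method of \cite{SvH}. Our treatment of the volume in $\HH^3$ is a smooth version of the method of inner parallel bodies \cite{Had}.

The horospherical $p$-Christoffel--Minkowski problem \cite{LX} prescribes, up to a constant factor, the measure
\begin{equation*}
dS_{p,j}(K)=\varphi_K^{-n-p}E_j(\tau)\,d\sigma
\end{equation*}
on $\SS^n$. Here $d\sigma$ is the round measure and $E_j(\tau)$ is the normalized $j$th elementary symmetric function of the shifted principal radii. The case $j=n$ is the horospherical $p$-Minkowski problem. We obtain the following application, in which no symmetry is assumed.

\begin{corr}\label{cor}
Let $1\leq j\leq n$ and $p\geq1/2$, and let $K,L$ be bodies.
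\begin{enumerate}
\item If $r_j(L)\leq r_j(K)$, then
\begin{equation*}
\int_{\SS^n}\varphi_L^p\,dS_{p,j}(K)~\geq~e^{p(r_j(L)-r_j(K))}\int_{\SS^n}\varphi_K^p\,dS_{p,j}(K),
\end{equation*}
with equality if and only if $K=L$ or $K,L$ are concentric geodesic balls.
\item If $V_j(K)=V_j(L)$ and the measures $S_{p,j}(K)$ and $S_{p,j}(L)$ are proportional, then $K=L$.
\end{enumerate}
\end{corr}

In \S\ref{sec:2} we collect the facts that we need about horospherically convex bodies. The variation formulas are derived in \S\ref{sec:3}, and Theorem \ref{thm1} and Corollary \ref{cor} are proved in \S\ref{sec:4}. In \S\ref{sec:5} we show that the flows contract every body to a point. Finally, in \S\ref{sec:6} we estimate the best constant along these flows and prove Theorem \ref{thm2}.

\section{Preliminaries}\label{sec:2}

The facts in this section which are stated without proof can be found in \cite{ACW,LX}; for the conformal description see also \cite{EGM}.

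\subsection{Horospherical Gauss map parametrization}\label{sec:2-1}
Let $D$ be the connection of the round metric $g_0$ on $\SS^n$. For $u\in C^\infty(\SS^n)$, raising indices with $g_0$, define the endomorphism
\begin{equation}\label{tau}
\tau=e^{2u}\Bigl(D^2u+Du\otimes Du-\frac12|Du|^2I+\frac12I\Bigr)-\frac12I.
\end{equation}
Then $u$ is the support function of a body if and only if $\tau>0$. In that case the eigenvalues $\tau_a$ of $\tau$ equal $(\kappa_a-1)^{-1}$, where $\kappa_a$ are the principal curvatures.

We have $K\subset L$ if and only if $u_K\leq u_L$. The outer parallel body $K^t$ at distance $t$ has support function $u_K+t$. The ball of radius $r$ centered at the origin has $u\equiv r$ and $\tau=\rho I$, where
\begin{equation*}
\rho=\rho(r)=\frac12(e^{2r}-1).
\end{equation*}

Let $\nabla$ and $dv=e^{-nu}d\sigma$ be the connection and the volume form of the metric $\hat g=e^{-2u}g_0$. Unless $D$ appears, norms are taken with respect to $\hat g$. The tensor $\tau+\frac12I$ is the Schouten tensor of $\hat g$. Thus $\tau$ is a Codazzi tensor, the sectional curvatures in an eigenframe of $\tau$ are $\tau_a+\tau_b+1$, and the Ricci identity gives
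\begin{equation}\label{simons}
\nabla_1\nabla_1\tau_{aa}=\nabla_a\nabla_a\tau_{11}+(\tau_a+\tau_1+1)(\tau_a-\tau_1).
\end{equation}
The conformal transformation rules show that a variation $\delta u=f$ produces
\begin{equation}\label{dtau}
\delta\tau=\nabla^2f+f(2\tau+I),\qquad \delta(dv)=-nf\,dv,
\end{equation}
and that
\begin{equation}\label{hessV}
\nabla^2e^{-u}=-e^{-u}\tau+yI,\qquad y=\frac12e^u|Du|^2+\sinh u.
\end{equation}

We write $E_j=E_j(\tau)$ for the normalized elementary symmetric functions, with $E_0=1$, and $\dot E_j$ for the derivative with respect to $\tau$. The function $E_j^{1/j}$ is concave on positive matrices. The tensor $\dot E_j$ is divergence free and has trace $jE_{j-1}$. Its $a$th eigenvalue involves only those terms of $E_{j-1}$ which omit $\tau_a$, and so
\begin{equation}\label{newton}
0<\dot E_j\leq\frac{j}{n-j+1}E_{j-1}I.
\end{equation}

\subsection{Modified quermassintegrals}\label{sec:2-2}
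The functional $V_j$ is characterized by its first variation
\begin{equation}\label{first}
\delta V_j=\ell_j(f):=\int_{\SS^n}fE_j\,dv,\qquad f=\delta u,
\end{equation}
and by the property that it tends to zero on shrinking balls. It is monotone under inclusion. Put $S_j=\ell_j(1)$. On a ball $B_r$ of radius $r$ we have
\begin{equation*}
S_j(B_r)=s_j(r):=|\SS^n|\rho^je^{-nr},\qquad V_j(B_r)=\int_0^rs_j(t)\,dt.
\end{equation*}
By \eqref{dtau}, $\delta S_j=(2j-n)\ell_j(f)+j\ell_{j-1}(f)$. Hence
\begin{equation}\label{SV}
S_j=(2j-n)V_j+jV_{j-1}\quad(j\geq1),\qquad S_0=|\SS^n|-nV_0.
\end{equation}

We use the following Alexandrov--Fenchel inequality.

\begin{thm}[\cite{ACW}]\label{AF}
For $1\leq j\leq n$, every body satisfies $r_{j-1}(K)\geq r_j(K)$, with equality if and only if $K$ is a geodesic ball.
\end{thm}

By \eqref{SV} and Theorem \ref{AF}, $S_j(K)\geq s_j(r_j(K))$ for $j\geq1$, with equality only for balls. Since $\frac d{dt}V_j(K^t)=S_j(K^t)$, it follows that
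\begin{equation}\label{parallel}
r_j(K^t)\geq r_j(K)+t,\qquad t>0,
\end{equation}
with equality only if $K$ is a ball.

\section{Variation formulas}\label{sec:3}

Fix $1\leq j\leq n$ and $q\in[0,2]$. We use $w=(e^{qu}-1)/q$ as the linear variable, with $w=u$ if $q=0$. The \emph{$q$-linear path with velocity $f$} is $w+sg$, where $g=e^{qu}f$. Primes denote $s$-derivatives at $s=0$, so that $u'=f$ and $u''=-qf^2$. Define
\begin{equation*}
\mathcal A=e^{(q-2)u}\tau,\qquad M=n+q+j(q-2),\qquad \mu=e^{-(n+q)u}E_j(\tau)=e^{-Mu}E_j(\mathcal A).
\end{equation*}

\begin{lem}\label{lem:A}
Along a $q$-linear path,
\begin{equation}\label{A2}
e^{(2-q)u}\mathcal A''=2(1-q)\nabla f\otimes\nabla f-\bigl(|\nabla f|^2+(2-q)f^2\bigr)I.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{tau},
\begin{equation*}
\mathcal A=D^2w+e^{qu}\Bigl((1-q)Du\otimes Du-\frac12|Du|^2I\Bigr)+\frac12\bigl(e^{qu}-e^{(q-2)u}\bigr)I.
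\end{equation*}
The terms $D^2w$ and $e^{qu}$ are affine in $s$. Since $e^{qu}Du\otimes Du=Dw\otimes Dw/(1+qw)$, its second derivative is $2e^{qu}Df\otimes Df$. Finally, $(e^{(q-2)u})''=2(2-q)f^2e^{(q-2)u}$.
\end{proof}

For $1/2\leq q\leq2$ the right-hand side of \eqref{A2} is nonpositive. This recovers the fact that the $q$-linear segment between two bodies consists of bodies.

By \eqref{first}, the differential of $V_j$ in the variable $w$ is $dV_j(h)=\int h\mu\,d\sigma$. By \eqref{dtau} we have $\mu'/\mu=\mathcal Lf/E_j$, where
\begin{equation*}
\mathcal Lf=\dot E_j^{ab}\nabla_a\nabla_bf+\bigl((2j-n-q)E_j+jE_{j-1}\bigr)f.
\end{equation*}
Therefore $V_j'=\ell_j(f)$ and $V_j''=Q_{j,q}(f)$, where
\begin{equation}\label{Q}
Q_{j,q}(f)=\int f\mathcal Lf\,dv=\int\Bigl(-\dot E_j(\nabla f,\nabla f)+\bigl((2j-n-q)E_j+jE_{j-1}\bigr)f^2\Bigr)dv.
\end{equation}

We call $f$ \emph{stationary with multiplier $c$} if $\mathcal Lf=cE_j$ for a constant $c$. Equivalently, $\mu'=c\mu$. For such a function we set
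\begin{equation*}
\mathcal G=c^2-(\log\mu)''.
\end{equation*}

\begin{lem}\label{lem:G}
Assume that $q\geq1/2$ or $j\leq n-1$. If $f$ is stationary with multiplier $c$, then
\begin{equation}\label{G}
\mathcal G\geq c^2+\frac1j(c+Mf)^2-Mqf^2+(2-q)j\frac{E_{j-1}}{E_j}f^2.
\end{equation}
\end{lem}
\begin{proof}
We have $(\log E_j(\mathcal A))'=c+Mf$ and $(\log\mu)''=Mqf^2+(\log E_j(\mathcal A))''$. The concavity of $E_j^{1/j}$ and \eqref{A2} give
\begin{equation*}
(\log E_j(\mathcal A))''\leq-\frac1j(c+Mf)^2+\frac{2(1-q)\dot E_j(\nabla f,\nabla f)-jE_{j-1}\bigl(|\nabla f|^2+(2-q)f^2\bigr)}{E_j}.
\end{equation*}
Our assumption implies $2(1-q)\leq n-j+1$. By \eqref{newton}, the gradient terms have a nonpositive sum.
\end{proof}

\begin{lem}\label{lem:evol}
Let $K_t$ be a smooth family of bodies, and let $f_t$ be a smooth family of functions such that $\ell_j(f_t)$, computed on $K_t$, is independent of $t$. If $f_t$ is stationary at $t=t_0$, then at this time
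\begin{equation}\label{evol}
\frac d{dt}Q_{j,q}(f_t)=-\int(\pt_tu)\,\mathcal G\,E_j\,dv.
\end{equation}
\end{lem}
\begin{proof}
Put $g=e^{qu}f_t$, so that $Q_{j,q}(f_t)=d^2V_j(g,g)$. Stationarity means that $d^2V_j(g,\cdot)=c\,dV_j$. Differentiating the constant $dV_j(g)$ gives
\begin{equation*}
dV_j(\pt_tg)=-d^2V_j(g,\pt_tw)=-c\,dV_j(\pt_tw).
\end{equation*}
By the symmetry of third derivatives, $d^3V_j(g,g,\pt_tw)=\int(\pt_tw)\mu''d\sigma$. Hence
\begin{equation*}
\frac d{dt}d^2V_j(g,g)=d^3V_j(g,g,\pt_tw)+2c\,dV_j(\pt_tg)=\int(\pt_tw)(\mu''-2c^2\mu)\,d\sigma.
\end{equation*}
Since $\mu''/\mu=c^2+(\log\mu)''$ and $(\pt_tw)\mu\,d\sigma=(\pt_tu)E_j\,dv$, this is \eqref{evol}.
\end{proof}

\section{Monotonicity of the second variation}\label{sec:4}

\subsection{A Poincar\'e inequality}

\begin{prop}\label{prop:P}
Let $K$ be a body and $1\leq j\leq n$. Let $p\geq0$ if $j\leq n-1$, and $p\geq1/2$ if $j=n$. Then $Q_{j,p}(f)<0$ for every nonzero $f\in H^1(\SS^n)$ with $\ell_j(f)=0$.
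\end{prop}
\begin{proof}
Take $q=0$ if $j\leq n-1$, and $q=1/2$ if $j=n$. Since $Q_{j,p}\leq Q_{j,q}$ by \eqref{Q}, it suffices to treat $Q_{j,q}$. In the second case $M=(1-n)/2$, so $Mq\leq0$ in both cases. Lemma \ref{lem:G} therefore gives
\begin{equation}\label{Gpos}
\mathcal G\geq j\frac{E_{j-1}}{E_j}f^2
\end{equation}
for every stationary function $f$.

Choose a ball $B_r$ in the interior of $K$, and take its center as the origin. The bodies $K_t$ with $\varphi_t=(1-t)e^r+t\varphi_K$, $0\leq t\leq1$, satisfy $\pt_tu>0$. On $K_t$, define
\begin{equation*}
\Lambda(t)=\max\bigl\{Q_{j,q}(f):\ \ell_j(f)=0,\ \|f\|_{L^2(d\sigma)}=1\bigr\}.
\end{equation*}
By ellipticity, the maximum is attained and depends continuously on $t$.

On $B_r$ we have $\dot E_j=\frac jn\rho^{j-1}I$, and the first nonzero eigenvalue of $\hat g$ is $n(1+2\rho)$. Thus $Q_{j,q}(f)\leq-(n+q)\rho^j\int f^2dv$ for $f$ of mean zero, and $\Lambda(0)<0$.

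Suppose that $t_0>0$ is the first zero of $\Lambda$, and let $f$ be a maximizer at $t_0$. Its Euler--Lagrange equation says that $f$ is stationary; in particular it is smooth. Put $f_t=f-\ell_j(f)/S_j$, where the last term is computed on $K_t$. Then $\ell_j(f_t)=0$ and $f_{t_0}=f$. By \eqref{evol} and \eqref{Gpos}, $\frac d{dt}Q_{j,q}(f_t)<0$ at $t_0$. Hence $Q_{j,q}(f_t)>0$ for $t$ slightly less than $t_0$, which contradicts $\Lambda(t)<0$. We conclude that $\Lambda(1)<0$.
\end{proof}

\begin{lem}\label{lem:qc}
Let $1/2\leq p\leq2$, and let $K\neq L$ be bodies with $V_j(K)=V_j(L)$. Then
\begin{equation*}
v(s)=V_j\bigl((1-s)\cdot K+_ps\cdot L\bigr)
\end{equation*}
satisfies $v(s)>v(0)$ for $0<s<1$, and $v'(0)>0$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:P}, $v''<0$ at every critical point of $v$ in $[0,1]$. Thus $v$ has no minimum in $(0,1)$, which gives the first claim and $v'(0)\geq0$. If $v'(0)=0$, then $v''(0)<0$, contradicting the first claim.
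\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Write $r=r_j$, and assume without loss of generality that $r(K)\geq r(L)$. By \eqref{parallel} there is $t\in[0,r(K)-r(L)]$ with $r(L^t)=r(K)$. Put $\gamma=a+be^{-pt}$. By \eqref{range},
\begin{equation}\label{gamma}
\gamma e^{p\,r(K)}\geq a\,e^{p\,r(K)}+b\,e^{p\,r(L)}\geq e^{p\,r(K)}.
\end{equation}
Hence $d=\frac1p\log\gamma\geq0$, and
\begin{equation*}
a\cdot K+_pb\cdot L=N^d,\qquad N=\frac a\gamma\cdot K+_p\frac{be^{-pt}}\gamma\cdot L^t.
\end{equation*}
Lemma \ref{lem:qc} gives $r(N)\geq r(K)$, and \eqref{parallel} gives $e^{p\,r(N^d)}\geq\gamma e^{p\,r(N)}$. Together with \eqref{gamma}, this proves \eqref{BM}.

Suppose that equality holds. Then $K=L^t$ by Lemma \ref{lem:qc}, and $t=r(K)-r(L)$ by \eqref{gamma}. If $t>0$, the equality case of \eqref{parallel} shows that $L$ is a ball, and $K$ is concentric with it. If $t=0$, then $K=L=N$, and either $d=0$, which means $a+b=1$, or $K$ is a ball. The converse is immediate. \qed

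\subsection{Proof of Corollary \ref{cor}}
Choose $t$ as above. Lemma \ref{lem:qc} with exponent $1/2$ and Jensen's inequality give
\begin{equation*}
\frac1{S_j(K)}\int\Bigl(\frac{\varphi_{L^t}}{\varphi_K}\Bigr)^pE_j\,dv\geq\biggl(\frac1{S_j(K)}\int\Bigl(\frac{\varphi_{L^t}}{\varphi_K}\Bigr)^{1/2}E_j\,dv\biggr)^{2p}\geq1.
\end{equation*}
Here $E_j\,dv$ is computed on $K$, and the last inequality is strict unless $L^t=K$. Since $\varphi_L=e^{-t}\varphi_{L^t}$ and $t\leq r_j(K)-r_j(L)$, statement (1) follows. The equality case is as in Theorem \ref{thm1}.

For (2), suppose that $K\neq L$ and let $m=S_{p,j}(K)$. Then (1) gives $\int\varphi_L^p\,dm>\int\varphi_K^p\,dm$. Exchanging $K$ and $L$ gives the opposite inequality, a contradiction. \qed

\section{Curvature estimates and contraction to a point}\label{sec:5}

We consider the flow $\pt_tX=-G\nu$, where $\nu$ is the outward unit normal. In the Gauss map parametrization it reads
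\begin{equation}\label{flow}
\pt_tu=-G,\qquad G=\lambda+\frac\beta{\Phi(\tau)}.
\end{equation}
We need two cases:
\begin{enumerate}
\item[(I)] $n\geq1$, $\Phi=E_1$, $\lambda=0$ and $\beta=1$;
\item[(II)] $n=2$, $\Phi=E_2/E_1$, $\lambda=1$ and $\beta=\varepsilon>0$.
\end{enumerate}
In both cases $\Phi$ is increasing, concave and homogeneous of degree one, and $\tr\dot\Phi\geq1$.

\begin{prop}\label{prop:flow}
In both cases, every body $K$ generates a smooth family of bodies $K_t$ solving \eqref{flow} on a finite interval $[0,T)$, and $K_t$ shrinks to a point as $t\to T$.
\end{prop}
\begin{proof}
The equation is parabolic, so there is a solution on a maximal interval $[0,T)$ on which $\tau>0$. By \eqref{dtau} and \eqref{simons}, in an eigenframe of $\tau$,
\begin{align}\label{evoltau}
\pt_t\tau_{11}={}&\frac\beta{\Phi^2}\Bigl(\sum_a\dot\Phi^{aa}\bigl(\nabla_a\nabla_a\tau_{11}+(\tau_a+\tau_1+1)(\tau_a-\tau_1)\bigr)+\ddot\Phi(\nabla_1\tau,\nabla_1\tau)\Bigr)\nonumber\\
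&-\frac{2\beta}{\Phi^3}(\nabla_1\Phi)^2-G(2\tau_1+1).
\end{align}
At a spatial maximum of the largest eigenvalue, every term is nonpositive. Hence $\tau$ is bounded from above and $G$ has a positive lower bound. In particular $T<\infty$.

Suppose that $\bigcap_tK_t$ contains a ball of radius $r_0>0$, which we center at the origin. We bound the speed by the method of Tso \cite{Tso}. The function $\psi=e^{-r_0/2}-e^{-u}$ lies between two positive constants. The function $y$ in \eqref{hessV} satisfies $y-\psi\geq1-e^{-r_0/2}$, because $\sinh u\geq1-e^{-u}$. Let $L=\beta\Phi^{-2}\dot\Phi^{ab}\nabla_a\nabla_b$. By \eqref{dtau} and \eqref{hessV},
\begin{equation*}
(\pt_t-L)G=\frac{\beta G}{\Phi^2}\bigl(2\Phi+\tr\dot\Phi\bigr),\qquad
(\pt_t-L)\psi=-e^{-u}\Bigl(G+\frac\beta\Phi\Bigr)+\frac{\beta y}{\Phi^2}\tr\dot\Phi.
\end{equation*}
At a spatial maximum of $G/\psi$ we obtain
\begin{equation*}
\pt_t\log\frac G\psi\leq A\Bigl(1+\frac1\Phi\Bigr)-\frac1{A\Phi^2}
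\end{equation*}
for some constant $A>0$. Thus $G$ is bounded from above, and $\Phi$ has a positive lower bound.

In case (II) we have $\Phi\leq2\min_a\tau_a$, so $\tau$ has a positive lower bound. In case (I), consider a spatial maximum of the largest eigenvalue $1/\tau_1$ of $\tau^{-1}$. There $\Delta(\tau^{-1})_{11}\leq0$. By the Codazzi equation and the Cauchy--Schwarz inequality,
\begin{equation*}
\Delta\tau_{11}\geq2\sum_{a,b}\frac{(\nabla_a\tau_{1b})^2}{\tau_b}\geq2\sum_b\frac{(\nabla_1\tau_{bb})^2}{\tau_b}\geq2n\frac{(\nabla_1\Phi)^2}\Phi.
\end{equation*}
Then \eqref{evoltau} gives
\begin{equation*}
\pt_t\tau_{11}\geq\Phi^{-2}\Bigl(\frac1n|\tau|^2-\tau_1^2-\tau_1-2\Phi\tau_1\Bigr)\geq-\frac{1+2\Phi}{\Phi^2}\tau_1.
\end{equation*}
Again $\tau$ has a positive lower bound on $[0,T)$.

The functions $u(\cdot,t)$ are uniformly bounded and uniformly Lipschitz, since $B_{r_0}\subset K_t\subset K$. So \eqref{flow} is a concave, uniformly parabolic equation with a bounded $C^2$ solution. The Evans--Krylov and Schauder estimates \cite{Lie} extend the solution past $T$, a contradiction.

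Hence $\bigcap_tK_t$ has empty interior. If it contained two points $X,Y$ at distance $2d>0$, their midpoint would be $(X+Y)/(2\cosh d)$. By the definition of $\varphi_{K_t}$, every $K_t$ would then contain the ball of radius $\log\cosh d$ about this midpoint. Therefore $\bigcap_tK_t$ is a single point.
\end{proof}

\section{The best constant along the flow}\label{sec:6}

\subsection{The Riccati inequality}
Let $q=p\in[1/2,2]$. By Proposition \ref{prop:P},
\begin{equation*}
c(K)=\max\{Q_{j,p}(f):\ \ell_j(f)=1\}
\end{equation*}
is attained at a unique function $f$, which is stationary with multiplier $c=c(K)$. The map $(f,c)\mapsto(\mathcal Lf-cE_j,\ell_j(f))$ is injective and Fredholm of index zero. Hence $f$ and $c$ vary smoothly along smooth families of bodies, and \eqref{evol} gives
\begin{equation}\label{dc}
\frac{dc}{dt}=-\int(\pt_tu)\,\mathcal G\,E_j\,dv.
\end{equation}
Integrating $\mathcal Lf=cE_j$, we also find
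\begin{equation}\label{mean}
j\ell_{j-1}(f)=cS_j-(2j-n-p).
\end{equation}

On $B_r$ the maximizer is the constant $1/s_j(r)$, and $c(B_r)$ equals
\begin{equation*}
C_j=\frac{\hat c}{s_j(r)},\qquad \hat c=2j-n-p+\frac j\rho.
\end{equation*}
We regard $C_j$ as a function of $V=V_j(B_r)$. In this section primes on $C_j$ denote derivatives with respect to $V$. Direct differentiation gives
\begin{equation}\label{Cprime}
-s_j^2C_j'=\hat c^2+p\hat c+\frac j\rho\Bigl(2+\frac1\rho\Bigr)=\hat c^2+\frac1j(\hat c+M)^2-Mp+(2-p)\frac j\rho.
\end{equation}
Moreover, $VC_j\to j/(j+1)$ as $V\to0$.

\begin{prop}\label{prop:main}
Assume that $j=1$ or $j=n=2$, and that $p\in\{1/2,2\}$. Then $c(K)\leq C_j(V_j(K))$ for every body $K$, with equality only for geodesic balls.
\end{prop}

We prove this in the next two subsections. Along the flow \eqref{flow}, $V=V_j(K_t)$ decreases strictly to zero by Proposition \ref{prop:flow}, and we use it as the parameter. We write $C=C_j(V)$ and $z=c-C$.

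The following comparison will be used twice. The equation
\begin{equation}\label{ODE}
\frac{dz}{dV}=-z^2-\frac5{4V}z
\end{equation}
has, for each $\delta>0$, the solution
\begin{equation*}
z_\delta(V)=\frac1{4V\bigl((V/\delta)^{1/4}-1\bigr)},\qquad V>\delta,
\end{equation*}
which blows up as $V\downarrow\delta$. So a $C^1$ function on $[\delta,V_*]$ which is a subsolution of \eqref{ODE} wherever it is positive lies below $z_\delta$. For fixed $V$, we have $z_\delta(V)\to0$ as $\delta\to0$.

\subsection{The case $j=1$}
Here $M=n+2p-2$. For $p\in\{1/2,2\}$ we have $M\geq0$ and $M(M-p)\geq0$. We use the flow (I), along which $dV/dt=-S_0$. By \eqref{mean}, the mean value of $f$ with respect to $dv$ is
\begin{equation*}
\bar f(c)=\frac{cS_1+n+p-2}{S_0}.
\end{equation*}
We insert \eqref{G} into \eqref{dc}. Jensen's inequality and the estimate $\int f^2E_1^{-1}dv\geq(\int f\,dv)^2/S_1$ give
\begin{equation}\label{R}
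\frac{dc}{dV}\leq-\mathcal R(c),\qquad \mathcal R(c)=c^2+(c+M\bar f)^2-Mp\bar f^2+(2-p)\frac{S_0}{S_1}\bar f^2.
\end{equation}

\begin{lem}\label{lem:R}
We have $\mathcal R(C)\geq-C'$, and the inequality is strict unless the body is a ball.
\end{lem}
\begin{proof}
Let $r=r_1(K)$, $\rho=\rho(r)$, $s=s_1(r)$ and $x=(V_0(K)-V_0(B_r))/s$. By Theorem \ref{AF}, $x\geq0$, with equality only for balls. By \eqref{SV},
\begin{equation*}
S_1=s(1+x),\qquad S_0=\frac{s\xi}\rho,\qquad \xi=1-n\rho x\in(0,1].
\end{equation*}
Hence
\begin{equation*}
\bar f(C)=\frac{\xi+\tilde x}{s\xi},\qquad \tilde x=x+(2-p)\rho x.
\end{equation*}
By \eqref{Cprime}, $\mathcal R(C)=-C'$ when $x=0$.

The function $h\mapsto(C+Mh)^2-Mph^2$ is convex, and its derivative at $1/s$ is $2M/(\rho s)$. So its value at $\bar f(C)$ exceeds its value at $1/s$ by at least $2M\tilde x/(\rho s^2)$. For the last term of $\mathcal R$ we have
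\begin{equation*}
s^2\frac{S_0}{S_1}\bar f(C)^2-\frac1\rho\geq\frac1\rho\Bigl(\frac{\xi+2\tilde x}{1+x}-1\Bigr)\geq\frac{(2-M)x}{1+x}.
\end{equation*}
Adding the two estimates,
\begin{equation*}
s^2\bigl(\mathcal R(C)+C'\bigr)\geq\frac{2Mx}\rho+(2-p)\Bigl(2Mx+\frac{(2-M)x}{1+x}\Bigr)\geq\frac{2Mx}\rho+\frac{2(2-p)x}{1+x}.
\end{equation*}
Since $M>0$ or $p<2$, this is positive when $x>0$.
\end{proof}

It follows that
\begin{equation}\label{z1}
\frac{dz}{dV}\leq-\bigl(\mathcal R(C+z)-\mathcal R(C)\bigr).
\end{equation}
For small $V$, both $C$ and $\bar f(C)$ are positive. Expanding \eqref{R}, we see that $\mathcal R(c)-2c^2$ is then nondecreasing for $c\geq C$. Hence $dz/dV\leq-2z^2-4Cz$ wherever $z>0$. As $VC\to1/2$, the function $z$ is a subsolution of \eqref{ODE} on some interval $(0,V_*]$, wherever it is positive. Thus $z\leq z_\delta$ for every $\delta$, and $z\leq0$ on $(0,V_*]$.

The right-hand side of \eqref{z1} is locally Lipschitz in $z$ and vanishes at $z=0$. Therefore $z\leq0$ up to $V=V_1(K)$.

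If $K$ is not a ball and $z=0$ at $K$, then $dz/dV<0$ there by Lemma \ref{lem:R}. This would make $z$ positive on $K_t$ for small $t>0$, which is impossible. This proves Proposition \ref{prop:main} for $j=1$.

\subsection{The case $j=n=2$}
Write $S=S_2$ and $\theta=2-p$. Note that $C>0$ and $CS\geq\hat c\geq\theta$.

We first differentiate $c$ along the parallel bodies $u+t$. We have $\frac d{dt}V_2(u+t)=2V_2+2V_1$ by \eqref{SV}, and adding $t$ to a $p$-linear path gives a $p$-linear path with the same velocity. So for a fixed function $f$,
\begin{equation*}
\frac d{dt}\ell_2(f)=2\ell_2(f)+2\ell_1(f),\qquad \frac d{dt}Q_{2,p}(f)=2Q_{2,p}(f)+2Q_{1,p}(f).
\end{equation*}
Apply Lemma \ref{lem:evol} to $f/\ell_2(f)$, where $f$ is the maximizer at $t=0$. By \eqref{mean}, $2\ell_1(f)=cS-\theta$. Using the case $j=1$, we get
\begin{align}\label{P}
-\int\mathcal GE_2\,dv&=2Q_{1,p}(f)+(2-2p)c-2c^2S\nonumber\\
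&\leq\mathcal P(c):=\frac12C_1(cS-\theta)^2+(2-2p)c-2c^2S,
\end{align}
where $C_1=C_1(V_1(K))$.

\begin{lem}\label{lem:P}
We have $\mathcal P(C)\leq SC'$, and the inequality is strict unless the body is a ball. Moreover, $\mathcal P(c)-\mathcal P(C)\leq-S(c^2-C^2)$ for $c\geq C$.
\end{lem}
\begin{proof}
Let $r=r_2(K)$ and $\zeta=r_1(K)\geq r$, and put $\Delta=V_1(B_\zeta)-V_1(B_r)$. Then $S=s_2(r)+2\Delta$. For fixed $r$, we regard $F=\mathcal P(C)-SC'$ as a function of $\Delta\geq0$. It vanishes at $\Delta=0$, by \eqref{Cprime}. With $m=\frac12(CS-\theta)$ we have
\begin{equation*}
-\frac12\frac{dF}{d\Delta}=-C_1'm^2-2CC_1m+2C^2+C'.
\end{equation*}

Put $\alpha=1/\rho(r)$, so that $\hat c=\theta+2\alpha$, and define
\begin{equation*}
k=\frac{s_2(r)m}{s_1(\zeta)}=\frac{s_1(r)+\hat c\Delta}{s_1(\zeta)},\qquad h=\frac k{\rho(\zeta)}.
\end{equation*}
Since $n=2$, we have $ds_1/dr=s_1/\rho$. Hence $s_1(\zeta)-s_1(r)\leq\alpha\Delta$, and $k>1$ for $\Delta>0$. Using \eqref{Cprime} for both $C_1$ and $C$, we compute
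\begin{align*}
-\frac{s_2(r)^2}2\frac{dF}{d\Delta}&=2h^2+\theta kh-2\hat c(h-pk)+\hat c^2-p\hat c-2\alpha(\alpha+2)\\
&=\bigl(2(\alpha-h)^2+\theta(\alpha-h)+2\theta\bigr)+\theta\alpha+(k-1)(\theta h+2p\hat c).
\end{align*}
The first bracket is nonnegative because $0\leq\theta\leq2$, and the last term is positive for $\Delta>0$. So $F<0$ for $\Delta>0$. By Theorem \ref{AF}, this proves the first claim.

For the second claim, note that $S=2V_2+2V_1\leq s_2(\zeta)$, while $C_1s_2(\zeta)=1-p\rho(\zeta)\leq1$. Therefore $C_1S\leq1$. For $c\geq C$ we also have $(c+C)S\geq2\theta$. Hence
\begin{align*}
\mathcal P(c)-\mathcal P(C)&=(c-C)\Bigl(\frac12C_1S\bigl((c+C)S-2\theta\bigr)+2-2p-2S(c+C)\Bigr)\\
&\leq(c-C)\Bigl(-\frac32S(c+C)-p\Bigr).\qedhere
\end{align*}
\end{proof}

Next we claim that
\begin{equation}\label{GE1}
\int\mathcal GE_1\,dv\geq c^2S_1.
\end{equation}
If $p=1/2$, then $M=-1/2$, and \eqref{G} gives $\mathcal G\geq c^2$. If $p=2$, then $M=4$, and \eqref{G} gives $\mathcal G\geq c^2+4cf$. In this case $\ell_1(f)=cS/2$, so \eqref{GE1} holds again.

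Now run the flow (II), along which $dV/dt=-(S+\varepsilon S_1)$. Combining \eqref{dc}, \eqref{P}, \eqref{GE1} and Lemma \ref{lem:P}, we obtain
\begin{equation*}
\frac{dz}{dV}\leq-z(z+2C)+\frac{\varepsilon S_1|C'|}{S+\varepsilon S_1}\qquad\text{wherever } z>0.
\end{equation*}
Fix a small $\delta>0$. By \eqref{SV}, $S_1=V_0(K_t)\leq V_0(K)$, and we also have $S\geq s_2(r_2(K_t))$. So on $[\delta,V_2(K)]$ the last term is at most $\varepsilon A_\delta$, with $A_\delta$ independent of $\varepsilon$. The function $\tilde z=z-\varepsilon A_\delta(V-\delta)$ therefore satisfies
\begin{equation*}
\frac{d\tilde z}{dV}\leq-\tilde z(\tilde z+2C)\qquad\text{wherever }\tilde z>0.
\end{equation*}

Since $VC\to2/3$, there is $V_*\in(0,V_2(K)]$, independent of $\varepsilon$ and $\delta$, such that $2C\geq5/(4V)$ on $(0,V_*]$. For $\delta<V_*$ we get $\tilde z(V_*)\leq z_\delta(V_*)$. For larger $V$, the function $\tilde z$ is decreasing wherever it is positive. Hence
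\begin{equation*}
c(K)-C_2(V_2(K))\leq z_\delta(V_*)+\varepsilon A_\delta V_2(K).
\end{equation*}
Letting $\varepsilon\to0$ and then $\delta\to0$ gives $c(K)\leq C_2(V_2(K))$.

Finally, suppose that equality holds for $K$. The functions $u_K+t$ define bodies for small $|t|$, and $z$ attains its maximum along this family at $t=0$. But \eqref{dc} and \eqref{P} give $dz/dt\leq\mathcal P(C)-SC'$ at $t=0$. By Lemma \ref{lem:P}, $K$ is a ball. The proof of Proposition \ref{prop:main} is complete. \qed

\subsection{Proof of Theorem \ref{thm2}}
By Propositions \ref{prop:P} and \ref{prop:main}, for $p\in\{1/2,2\}$ every body and every $f\not\equiv0$ satisfy
\begin{equation}\label{sharp}
Q_{j,p}(f)\leq\frac{2j-n-p+j/\rho(r)}{s_j(r)}\,\ell_j(f)^2,\qquad r=r_j(K),
\end{equation}
with equality only if $K$ is a ball and $f$ is constant. Both sides are affine in $p$. Hence \eqref{sharp} and its equality case hold for all $p\in[1/2,2]$.

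Let $K\neq L$, and let $r(s)=r_j((1-s)\cdot K+_ps\cdot L)$. Along this $p$-linear path,
\begin{equation*}
\ell_j(f)=s_j(r)\frac{dr}{ds},\qquad Q_{j,p}(f)=s_j(r)\biggl(\frac{d^2r}{ds^2}+\Bigl(2j-n+\frac j\rho\Bigr)\Bigl(\frac{dr}{ds}\Bigr)^2\biggr).
\end{equation*}
So \eqref{sharp} says exactly that $e^{p\,r(s)}$ is concave. This proves \eqref{BM} for $a+b=1$. If equality holds with $a,b>0$, then equality holds in \eqref{sharp} along the whole path. The bodies are then balls and $\varphi_K/\varphi_L$ is constant, so $K$ and $L$ are concentric.

If $a+b>1$, then $a\cdot K+_pb\cdot L$ is the outer parallel body, at distance $\frac1p\log(a+b)$, of the sum with weights $a/(a+b)$ and $b/(a+b)$. The inequality and its equality case follow from the previous case and \eqref{parallel}.

For $n\leq2$ the only remaining index is $j=0$. There $e^{-nr_0}=|\SS^n|^{-1}\int\varphi^{-n}d\sigma$, and \eqref{BM} is Minkowski's integral inequality, as observed in \cite{LX}. \qed

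\end{document}
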